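\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\pole}{\mathrm{pole}}
\newcommand{\BP}{B_{\mathcal P}}
\newcommand{\BQ}{B_{\mathcal Q}}

\begin{document}

\title{Explicit MDS Codes with Linear-Size\\ Encoding Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maximum distance separable (MDS) codes with cheap encoders are
sought for storage and for secret sharing. Over a large field, there
are linear MDS codes of length $n$ that can be encoded with $O(n)$
field operations. However, the known constructions choose the
coefficients of a superconcentrator at random or spend
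superpolynomial time on them, and the known explicit codes of
constant rate take a superlinear number of operations. This paper
gives a deterministic polynomial-time construction. First, we
describe a three-stage network in which one fixed greedy rule routes
all but a small number of the symbols. Next, the remaining symbols
are sent through a short Cauchy matrix, and the rule is enforced
algebraically by powers of a single variable. For every $k<n$ and
every fixed characteristic, we obtain a systematic $[n,k]$ MDS code
over a field of size $2^{n^2(\log n)^{O(1)}}$ whose encoder has
$O(n)$ gates and depth $O(\log n)$. Both orders are optimal at
constant rate. Maximum rank distance codes with encoders of the same
size and depth follow as a consequence.
\end{abstract}

\section{Introduction}

A storage system that uses an $[n,k]$ \emph{maximum distance
separable} (MDS) code can rebuild a file from any $k$ of its $n$
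stored symbols. No code of this length and dimension tolerates more
failures. The same property underlies threshold secret sharing. In
both settings the encoder is run every time data is written or
shared, so its cost matters.

A systematic linear code is MDS exactly when the matrix that
produces its parity symbols is \emph{superregular}, meaning that all
of its square submatrices are nonsingular. Such matrices are also
called totally nonsingular or hyper-invertible \cite{BH08}. The usual
examples are Cauchy matrices, which give Reed--Solomon codes and can
be applied with about $n\log n$ operations.

The logarithmic factor is not forced by the MDS property. Valiant
\cite{Val77} showed that there are superregular matrices which can be
applied with $O(n)$ operations. To obtain one, take a
superconcentrator with $O(n)$ edges and put generic coefficients on
the edges. Suitable graphs have been explicit since the work of
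Gabber and Galil \cite{GG81}. The difficulty lies in the
coefficients, which must keep exponentially many determinants away
from zero at once.

This leads to the problem studied here: \emph{can an MDS code with a
linear-size encoder be constructed deterministically in polynomial
time?} Codes in this paper are linear over their alphabet, and cost
is counted in field operations. The time limit means that a field
element must be described by polynomially many bits.

\subsection{Related Work}

Drucker and Li \cite{DL24} showed that random coefficients from a
field of size $2^{O(n)}$ turn a linear-size superconcentrator into an
MDS encoder. Li \cite{Li23} obtained the corresponding result for
threshold secret sharing. No efficient test of the outcome of these
random choices is known. The coefficients can also be fixed one at a
time, as in the network coding algorithm of Jaggi \emph{et al.}
\cite{Jaggi05}, but this takes time $2^{O(n)}$. The isolating weights
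of Fenner, Gurjar and Thierauf \cite{FGT16} can be used instead, and
lead to quasi-polynomial time and field elements of quasi-polynomial
length. For an arbitrary graph, the task amounts to representing a
gammoid, for which no deterministic polynomial-time algorithm is
known (see \cite{Marx09}).

Among explicit MDS codes, Reed--Solomon codes can be encoded with
$O(n\log n\log\log n)$ operations by fast polynomial multiplication
\cite{CK91}, and with $O(n\log n)$ operations over fields that
support a fast Fourier transform. Over $\mathbb C$, a recent
algorithm \cite{OAI26} computes the Fourier transform with
$O(n(\log n)^{1-10^{-13}})$ operations, which is still superlinear.

Explicit linear-time codes are known when the MDS requirement is
relaxed. Spielman \cite{Spi96} constructed asymptotically good ones.
Alon, Edmonds and Luby \cite{AEL95} and Guruswami and Indyk
\cite{GI05} came within $\varepsilon n$ of the Singleton bound, at a
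cost per symbol that grows as $\varepsilon\to0$. To our knowledge, no
deterministic polynomial-time construction of linear MDS codes of
constant rate with $O(n)$ encoding operations was known.

Our construction uses several existing ideas. The combination of a
direct path with a detour through a smaller network comes from the
recursive superconcentrators of Valiant and Pippenger \cite{Pip77}.
The direct path is a three-stage network in the manner of Clos
\cite{Clos53}, and its load is spread by an expander as in
\cite{AEL95}. The detour begins with the parity checks of an expander
code \cite{Tan81,SS96}. Scaling coordinates by powers of a variable
in order to preserve rank is a standard device \cite{GR08,FS12}. What
we add is a network whose routing is forced by local scalings, so
that only three scales of powers are needed in place of one for each
level of a recursion.

\subsection{Main Results}

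We prove the following.

(i) From a superregular matrix of order $(\log n)^{O(1)}$ with a
linear-size circuit, one can build a superregular matrix of order $n$
with a linear-size circuit. Its entries are polynomials of degree
$n(\log n)^{O(1)}$ in one variable (Theorem \ref{step}).

(ii) For every prime $p$ and every $n\ge2$, a deterministic algorithm
running in time polynomial in $n$ and $p$ outputs a field
$\mathbb F_{p^e}$ with
\begin{equation}
e\le n^2(\log n)^{O(1)}\label{eq:e}
\end{equation}
and a circuit of size $O(n)$ and depth $O(\log n)$ that computes a
superregular matrix of order $n$ over it (Theorem \ref{main}). This
gives systematic $[n,k]$ MDS codes for all $k$ (Corollary \ref{mds}).

(iii) Maximum rank distance (MRD) codes with the same size and depth
can also be constructed in polynomial time (Corollary \ref{mrd}).

These results concern the number of field operations. The field in
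(\ref{eq:e}) is larger than the one needed by the random
construction, and the hidden constants are very large. We make no
claim of practical efficiency.

Section II fixes the notation and proves the algebraic lemmas.
Section III studies two partitions of the coordinates that come from
an expander. Section IV proves (i), Section V proves (ii) and (iii),
and Section VI concludes the paper.

\section{Circuits and Superregular Matrices}

We write $[a]=\{1,\dots,a\}$, and logarithms are to base $2$. For a
matrix $Z$, the submatrix with rows $I$ and columns $J$ is $Z[I,J]$,
and a dot stands for all rows or all columns. The identity matrix is
$\Id$. Throughout, $K$ is a field and $t$ is a variable.

\begin{defn}
A \emph{circuit} over a commutative ring is a sequence of gates. Each
gate computes $\alpha g+\alpha'g'$, where $g,g'$ are inputs or
earlier gates and $\alpha,\alpha'$ are ring elements. The \emph{size}
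is the number of gates, and the \emph{depth} is the length of a
longest path. The circuit \emph{computes} a matrix $A$ if designated
gates give the entries of $Ax$ on input $x$.
\end{defn}

A circuit for $A$ gives one for any submatrix of $A$: set some inputs
to zero and ignore some outputs. A superregular matrix of order
$n\ge2$ needs size at least $n$ and depth at least $\log n$, because
its rows are distinct and have no zero entries.

We use the following theorem of Cantor and Kaltofen \cite{CK91}. Two
polynomials of degree less than $m$ over any ring can be multiplied
by an explicit bilinear algorithm with $O(m\log m\log\log m)$
operations and depth $O(\log m)$.

\begin{lem}\label{cauchy}
Let $\omega\in K^*$ have multiplicative order greater than $2m$. Then
the matrix $S=(1/(1-\omega^{i+j}))_{i,j\in[m]}$ is superregular, and
it has an explicit circuit of size $O(m\log^2m)$ and depth
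$O(\log m)$.
\end{lem}
\begin{IEEEproof}
The entries equal $\omega^{-i}/(\omega^{-i}-\omega^j)$, and the $2m$
elements $\omega^{-i},\omega^j$ are distinct. So $S$ is a Cauchy
matrix with scaled rows, and it is superregular. The $i$th entry of
$Sx$ is the coefficient of $z^{i+m}$ in
$$\Big(\sum_{l=2}^{2m}\frac{z^l}{1-\omega^l}\Big)
\Big(\sum_{j=1}^m x_jz^{m-j}\Big).$$
Fixing the first factor in the bilinear algorithm gives the circuit.
\end{IEEEproof}

A \emph{superconcentrator} of order $b$ is a directed acyclic graph
with $b$ sources and $b$ further sinks, in which any $k$ of these
sources and any $k$ of these sinks are joined by $k$ vertex-disjoint
paths. One with $O(b)$ edges can be constructed in polynomial time
\cite{GG81}. The next lemma is the known exponential-time
construction \cite{Val77,Jaggi05}. We shall apply it only to very
small $b$.

\begin{lem}\label{base}
If $|K|\ge4^b$, then a circuit of size and depth $O(b)$ computing a
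superregular matrix of order $b$ over $K$ can be found with
$2^{O(b)}$ operations.
\end{lem}
\begin{IEEEproof}
Put a separate variable on each edge of the superconcentrator, and
let each vertex other than a source form the weighted sum of its
predecessors. This is a circuit with $O(b)$ gates. By the
Lindstr\"om--Gessel--Viennot lemma \cite{Lin73}, a minor of its
matrix is the signed sum, over the systems of vertex-disjoint paths
between the chosen sources and sinks, of the products of their edge
variables. Different systems have different edge sets, and at least
one system exists. Hence each minor is a nonzero multilinear
polynomial. There are fewer than $4^b$ minors, and all of them can be
written out with $2^{O(b)}$ operations.

Assign the variables one at a time. For each minor, at most one value
of the current variable turns it into the zero polynomial. So among
any $4^b$ elements of $K$ there is one that keeps all minors nonzero.
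\end{IEEEproof}

The following quantity measures how far a polynomial matrix can be
perturbed without becoming singular.

\begin{defn}
Let $Z$ be a square matrix over $K[t]$. If $\det Z\ne0$, then
$\pole(Z)$ is the least integer $L\ge0$ such that all entries of
$t^LZ^{-1}$ lie in the power series ring $K[[t]]$. Otherwise
$\pole(Z)=\infty$.
\end{defn}

Clearly $\pole(ZZ')\le\pole(Z)+\pole(Z')$. An invertible matrix over
$K$ has pole $0$, and $\diag(t^{w_1},\dots,t^{w_k})$ has pole
$\max_iw_i$.

\begin{lem}\label{perturb}
If $Z'\equiv Z\pmod{t^L}$ and $\pole(Z)<L$, then
$\pole(Z')\le\pole(Z)$.
\end{lem}
\begin{IEEEproof}
Write $Z'=Z(\Id+E)$ with $E=Z^{-1}(Z'-Z)$. The entries of $E$ lie in
$tK[[t]]$, so $\Id+E$ is invertible over $K[[t]]$.
\end{IEEEproof}

Let $T_m=\diag(t,t^2,\dots,t^m)$.

\begin{lem}\label{echelon}
Let $U\in K^{c\times m}$ have rank $c$, let $R$ be the set of pivot
columns of its reduced row echelon form, and let $L\ge1$. Then
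$$UT_m^L=G\cdot T_m^L[R,R]\cdot U',$$
where $G$ is invertible over $K$ and $U'$ is a polynomial matrix with
$U'\equiv\Id[R,\cdot]\pmod{t^L}$.
\end{lem}
\begin{IEEEproof}
Write $U=GU_0$ with $U_0$ in reduced row echelon form. In the row of
$U_0$ with pivot $r$, the entry in column $r$ is $1$, and every other
nonzero entry lies in a column $i>r$. Dividing this row of
$U_0T_m^L$ by $t^{Lr}$ leaves $1$ in column $r$ and multiples of
$t^L$ elsewhere.
\end{IEEEproof}

By transposition, the same statement holds for $T_m^LV$ when
$V\in K^{m\times c}$ has rank $c$.

\begin{lem}\label{twoside}
Let $S\in K^{m\times m}$ be superregular, and let
$U\in K^{c\times m}$ and $V\in K^{m\times c}$ have rank $c$. Then
$$\pole(UT_mST_mV)\le2m.$$
\end{lem}
\begin{IEEEproof}
Apply Lemma \ref{echelon} with $L=1$ on both sides. The product
becomes
$$G\cdot T_m[R,R]\cdot U'SV'\cdot T_m[R',R']\cdot G',$$
with $U'SV'\equiv S[R,R']\pmod t$. Since $S[R,R']$ is invertible, the
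middle factor has pole $0$ by Lemma \ref{perturb}. Each diagonal
factor has pole at most $m$.
\end{IEEEproof}

\section{Structure of Two Expanding Partitions}

In this section, $\rho\ge2$ is a power of $2$ and $s$ is a perfect
square. We set
\begin{equation}
\begin{gathered}
d=\rho^{36},\qquad b=\rho^{38},\qquad N=sb,\\
h=2b/\rho,\qquad m=4N/\rho,\qquad \kappa=2N/\rho^2.
\end{gathered}\label{eq:par}
\end{equation}

\begin{lem}\label{expander}
There are explicit permutations $\sigma_1,\dots,\sigma_d$ of $[s]$
such that the operator
$$(Wf)(w)=\frac1d\sum_{j=1}^df(\sigma_j(w))$$
satisfies $\|Wf\|_2\le\rho^{-2}\|f\|_2$ for every
$f\in\mathbb R^s$ whose entries sum to zero.
\end{lem}
\begin{IEEEproof}
The Margulis--Gabber--Galil graph on $s$ vertices is given by eight
explicit permutations. Their averaging operator has norm at most
$5\sqrt2/8$ on vectors of sum zero \cite{GG81},
\cite[Theorem 8.2]{HLW06}. Take all $8^{12\log\rho}=d$ products of
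$12\log\rho$ of these permutations, and use $(5\sqrt2/8)^6<1/2$.
\end{IEEEproof}

For $i\in[b]$, let $\pi_i=\sigma_j$, where $j\in[d]$ and
$j\equiv i\pmod d$. Our set of coordinates is $\Omega=[s]\times[b]$,
and we call $i$ the \emph{label} of the coordinate $(v,i)$. The sets
\begin{align*}
P_v&=\{(v,i):i\in[b]\}, &&v\in[s],\\
Q_w&=\{(\pi_i(w),i):i\in[b]\}, &&w\in[s],
\end{align*}
form two partitions $\mathcal P$ and $\mathcal Q$ of $\Omega$. Every
part contains each label exactly once.

\begin{defn}
For $I\subseteq\Omega$, let $a_I(v)=|I\cap P_v|$. The
\emph{compression} of $I$ is
$$\hat I=\{(v,i)\in\Omega:i\le a_I(v)\}.$$
\end{defn}

Thus compression moves the elements of $I$ to the smallest labels
inside each $P_v$. The first lemma says that two compressed sets of
the same size are distributed almost identically over $\mathcal Q$.

\begin{lem}\label{balance}
If $I,J\subseteq\Omega$ both have size $k$, then
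$$\sum_{w\in[s]}\min\{|\hat I\cap Q_w|,|\hat J\cap Q_w|\}\ge k-\kappa.$$
\end{lem}
\begin{IEEEproof}
Each residue class modulo $d$ has at least $a/d-1$ members in $[a]$.
Hence
\begin{align*}
|\hat I\cap Q_w|
&=\sum_{j=1}^d\big|\{i\in[a_I(\sigma_j(w))]:i\equiv j\ (\mathrm{mod}\ d)\}\big|\\
&\ge(Wa_I)(w)-d,
\end{align*}
and the same holds for $J$. The entries of $Wa_I$ sum to $k$, and so
do those of $Wa_J$. Using $\min\{x,y\}=(x+y-|x-y|)/2$, we see that
the sum in the lemma is at least
$$k-\tfrac12\|W(a_I-a_J)\|_1-sd.$$
The vector $a_I-a_J$ has sum zero and entries of absolute value at
most $b$. By the Cauchy--Schwarz inequality and Lemma \ref{expander},
$$\|W(a_I-a_J)\|_1\le\sqrt s\cdot\rho^{-2}\cdot b\sqrt s=N/\rho^2.$$
Since $sd=N/\rho^2$, the total loss is at most $\kappa$.
\end{IEEEproof}

\begin{exam}\label{toy}
To illustrate the definitions, take the toy values $s=d=2$ and $b=4$,
with $\sigma_1$ the identity and $\sigma_2$ the transposition. Then
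\begin{align*}
Q_1&=\{(1,1),(2,2),(1,3),(2,4)\},\\
Q_2&=\{(2,1),(1,2),(2,3),(1,4)\}.
\end{align*}
Let $I\subseteq P_1$ and $J\subseteq P_2$ have three elements each.
No part of $\mathcal P$ meets both sets. However, $\hat I$ has two
elements in $Q_1$ and one in $Q_2$, while $\hat J$ has one and two.
The sum in Lemma \ref{balance} is therefore $2$.
\end{exam}

Now let $B$ be a superregular matrix of order $b$ over $K$. Let $\BP$
be the $\Omega\times\Omega$ matrix that acts as $B$ on each part of
$\mathcal P$, with the coordinates of a part ordered by label. Define
$\BQ$ in the same way from $\mathcal Q$. Let $H$ be the set of the
$sh=m/2$ coordinates whose label is at most $h$, and put
\begin{equation}
C=\begin{pmatrix}\BP[H,\cdot]\\ \BQ[H,\cdot]\end{pmatrix},\qquad
C'=\big(\BP[\cdot,H]\ \ \BQ[\cdot,H]\big).\label{eq:C}
\end{equation}
So $C$ is $m\times N$ and $C'$ is $N\times m$. The next lemma is the
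usual distance bound for expander codes \cite{SS96}.

\begin{lem}\label{checks}
Any $\kappa$ columns of $C$ are linearly independent, and so are any
$\kappa$ rows of $C'$.
\end{lem}
\begin{IEEEproof}
Suppose that $Cx=0$ and $x\ne0$, and let $E$ be the support of $x$.
Any $h$ columns of $B[[h],\cdot]$ are independent. Hence every part
of $\mathcal P$ or $\mathcal Q$ that meets $E$ contains more than $h$
elements of $E$. Let
$$\mathcal V=\{v:P_v\cap E\ne\emptyset\},\qquad
\mathcal W=\{w:Q_w\cap E\ne\emptyset\},$$
and let $\mu=\sqrt{|\mathcal V||\mathcal W|}>0$. Then $|E|\ge h\mu$.

Each element of $E$ has the form $(\pi_i(w),i)$ with
$w\in\mathcal W$ and $\pi_i(w)\in\mathcal V$. Write the indicator
vector $1_{\mathcal V}$ as a constant vector plus a vector of sum
zero. Lemma \ref{expander} then gives
$$|E|\le b\,\langle1_{\mathcal W},W1_{\mathcal V}\rangle
\le b\Big(\frac{\mu^2}s+\frac\mu{\rho^2}\Big).$$
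Comparing the two bounds, we get
$\mu\ge s(2/\rho-1/\rho^2)>s/\rho$. Hence $|E|>hs/\rho=\kappa$, which
proves the claim for $C$. The transpose of $C'$ is the matrix $C$
built from the transpose of $B$, so the claim for $C'$ follows.
\end{IEEEproof}

\section{Construction from Small Blocks: Algorithm 1}

For $n\ge2$, let $\rho(n)$ be the least power of $2$ that is at least
$\max\{2,(\log n)^2\}$, and let
$$b(n)=\rho(n)^{38}=O((\log n)^{76}).$$

\begin{thm}\label{step}
Suppose that $b=b(n)\le n$, and that $\omega\in K^*$ has
multiplicative order greater than $16n$. Let $B$ be a superregular
matrix of order $b$ over $K$, given by a circuit of size at most
$\beta b$ and depth $\Delta$, where $\beta\ge1$. Then there is a
matrix of order $n$ over $K[t]$ with the following properties:
\begin{itemize}
\item[1)] it is superregular over $K(t)$;
\item[2)] its entries have degree at most $153b^2n$;
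\item[3)] it has a circuit of size $O(\beta n)$ and depth
$4\Delta+O(\log n)$.
\end{itemize}
The circuit can be constructed with a number of operations polynomial
in $n$ and $\beta$.
\end{thm}
\begin{IEEEproof}
Take $\rho=\rho(n)$ and $s=\lceil\sqrt{n/b}\,\rceil^2$ in
(\ref{eq:par}). Then $n\le N\le4n$ and $m\le8n$. It is enough to
construct a matrix $A$ of order $N$ with the stated properties, since
any submatrix of order $n$ inherits them. We do this in two steps.

\emph{Step 1}: Let $S$ be the matrix of order $m$ in Lemma
\ref{cauchy}, and let $C,C'$ be as in (\ref{eq:C}). Put
$$X=C'\,T_mST_m\,C.$$

\emph{Step 2}: Let
$$L_1=2m+1,\qquad L_2=(2b+1)L_1.$$
For $j=1,2$, let $Y_j$ be the diagonal $\Omega\times\Omega$ matrix
whose entry at $(v,i)$ is $t^{L_ji}$. Put
\begin{equation}
M=\BQ+Y_1XY_1,\qquad A=\BP\,Y_2MY_2\,\BP.\label{eq:A}
\end{equation}
The product $Ax$ is evaluated as follows.

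\vspace{0.08in}\noindent\textbf{Algorithm 1:}

\noindent 1. ~Spread the input: $x'=Y_2\BP x$.

\noindent 2. ~Take the direct path: $y=\BQ x'$.

\noindent 3. ~Reduce to $m$ symbols: $z=CY_1x'$.

\noindent 4. ~Apply the Cauchy matrix: $z'=T_mST_mz$.

\noindent 5. ~Merge the two paths: $y'=y+Y_1C'z'$.

\noindent 6. ~Output $\BP Y_2y'$.
\vspace{0.08in}

Claims 1--3 below prove that $A$ is superregular, working outward
from $X$. Claim 4 bounds the degree and the cost.

\vspace{0.05in}\noindent\textbf{Claim 1:} If
$I^*,J^*\subseteq\Omega$ have the same size $c\le\kappa$, then
$\pole(X[I^*,J^*])\le2m$.

By Lemma \ref{checks}, the matrices $U=C'[I^*,\cdot]$ and
$V=C[\cdot,J^*]$ have rank $c$. Since $X[I^*,J^*]=UT_mST_mV$, the
claim follows from Lemma \ref{twoside}.

\vspace{0.05in}\noindent\textbf{Claim 2:} If $I,J\subseteq\Omega$
have the same size, then $\pole(M[\hat I,\hat J])<L_2$.

Let $\mu_w=\min\{|\hat I\cap Q_w|,|\hat J\cap Q_w|\}$. Form $R$ by
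taking, for each $w$, the $\mu_w$ elements of $\hat I\cap Q_w$ with
the largest labels. Form $R'$ from $\hat J$ in the same way. Let
$$I^*=\hat I\setminus R,\qquad J^*=\hat J\setminus R'.$$
By Lemma \ref{balance}, $|I^*|=|J^*|\le\kappa$. We list the rows in
the order $(R,I^*)$ and the columns in the order $(R',J^*)$.

The matrix $\BQ[\hat I,\hat J]$ splits into one block for each part
$Q_w$, and this block is a submatrix of $B$. Since $B$ is
superregular, the block has rank $\mu_w$, and $B_0=\BQ[R,R']$ is
invertible. So each row indexed by $I^*\cap Q_w$ is a linear
combination of the rows indexed by $R\cap Q_w$. Likewise, each column
indexed by $J^*\cap Q_w$ is a linear combination of the columns
indexed by $R'\cap Q_w$. Subtracting these combinations gives
invertible matrices $G,G'$ over $K$ with
\begin{equation}
G\,\BQ[\hat I,\hat J]\,G'=\begin{pmatrix}B_0&0\\0&0\end{pmatrix}.
\label{eq:elim}
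\end{equation}

Write $Y_E$ for $Y_1[E,E]$. The matrix $G$ has ones on the diagonal.
Each of its other nonzero entries lies in a row $i\in I^*$ and a
column $r\in R$ from the same part of $\mathcal Q$, and then $r$ has
a larger label than $i$. The same holds for the transpose of $G'$,
with $J^*$ and $R'$. Therefore the following two matrices are
polynomial, and
$$Y_{\hat I}^{-1}GY_{\hat I}\equiv\Id,\qquad
Y_{\hat J}G'Y_{\hat J}^{-1}\equiv\Id\pmod{t^{L_1}}.$$
Together with (\ref{eq:A}) and (\ref{eq:elim}), this gives
$$G\,M[\hat I,\hat J]\,G'=\begin{pmatrix}B_0&0\\0&0\end{pmatrix}
+Y_{\hat I}\tilde XY_{\hat J},$$
where $\tilde X$ is polynomial and
$\tilde X\equiv X[\hat I,\hat J]\pmod{t^{L_1}}$.

Now factor out $D=\diag(\Id,Y_{I^*})$ on the left and
$D'=\diag(\Id,Y_{J^*})$ on the right. We obtain
$GM[\hat I,\hat J]G'=DZD'$, where
$$Z=\begin{pmatrix}B_0&0\\0&0\end{pmatrix}
+\begin{pmatrix}Y_R&0\\0&\Id\end{pmatrix}\tilde X
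\begin{pmatrix}Y_{R'}&0\\0&\Id\end{pmatrix}.$$
All labels are positive, so $Y_R$ and $Y_{R'}$ vanish modulo
$t^{L_1}$. Hence
$$Z\equiv\begin{pmatrix}B_0&0\\0&X[I^*,J^*]\end{pmatrix}
\pmod{t^{L_1}}.$$
By Claim 1, the right side has pole at most $2m<L_1$. (If $I^*$ is
empty, it is just $B_0$.) Lemma \ref{perturb} gives $\pole(Z)\le2m$.
Each of $D$ and $D'$ has pole at most $bL_1$. Thus
$$\pole(M[\hat I,\hat J])\le2m+2bL_1<L_2.$$

\vspace{0.05in}\noindent\textbf{Claim 3:} $A$ is superregular.

Let $I,J\subseteq\Omega$ have the same size. The matrix
$\BP[I,\cdot]$ has one block for each $v$, consisting of $a_I(v)$
rows of $B$. The first $a_I(v)$ columns of this block are
independent, so they are its pivot columns. Apply Lemma \ref{echelon}
to every block with $L=L_2$, and do the same for $\BP[\cdot,J]$. We
get
\begin{align*}
(\BP Y_2)[I,\cdot]&=G_1\,Y_2[\hat I,\hat I]\,U',\\
(Y_2\BP)[\cdot,J]&=V'\,Y_2[\hat J,\hat J]\,G_2.
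\end{align*}
Here $G_1$ and $G_2$ are invertible over $K$, while
$U'\equiv\Id[\hat I,\cdot]$ and $V'\equiv\Id[\cdot,\hat J]$ modulo
$t^{L_2}$. Since $M$ is a polynomial matrix,
$$U'MV'\equiv M[\hat I,\hat J]\pmod{t^{L_2}}.$$
By Claim 2 and Lemma \ref{perturb}, $U'MV'$ is nonsingular. Hence so
is
$$A[I,J]=G_1\,Y_2[\hat I,\hat I]\cdot U'MV'\cdot
Y_2[\hat J,\hat J]\,G_2.$$

\vspace{0.05in}\noindent\textbf{Claim 4:} Properties 2) and 3) hold.

The entries of $X$ have degree at most $2m$, and those of $M$ have
degree at most $2m+2bL_1<L_2$. So the entries of $A$ have degree at
most
$$(2b+1)L_2=(2b+1)^2(2m+1)\le9b^2\cdot17n.$$

Algorithm 1 applies $\BP$ or $\BQ$ seven times: once in each of Lines
1, 2 and 6, and twice in each of Lines 3 and 5. Each application
consists of $s$ copies of the circuit for $B$ and has at most
$\beta N$ gates. The diagonal matrices and the additions take $O(N)$
gates. Since $m=4N/\rho$ and $\rho\ge(\log n)^2$, the circuit for $S$
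has $O(m\log^2m)=O(N)$ gates. The total size is $O(\beta n)$. A path
crosses at most four copies of the circuit for $B$, one circuit for
$S$ and $O(1)$ other gates, which gives the depth bound. All the
ingredients are explicit, so the circuit is found with polynomially
many operations.
\end{IEEEproof}

\emph{Example \ref{toy} continued:} In the proof of Claim 2 we get
$R=\{(1,2),(1,3)\}$ and $R'=\{(2,2),(2,3)\}$. These coordinates are
served by the direct path. The sets left for the Cauchy matrix are
$I^*=\{(1,1)\}$ and $J^*=\{(2,1)\}$. They depend only on the numbers
$a_I(v)$ and $a_J(v)$.

\section{Construction of MDS Codes: Algorithm 2}

Lemma \ref{base} is affordable only for blocks of order $O(\log n)$,
whereas Theorem \ref{step} asks for blocks of order $b(n)$. We close
this gap by applying Theorem \ref{step} twice. To pass from $K[t]$ to
a finite field, we use Shoup's algorithm \cite{Sho90}. Given a finite
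field $K$ of characteristic $p$ and an integer $e$, it finds an
irreducible polynomial of degree $e$ over $K$ deterministically, in
time polynomial in $e$, $p$ and $\log|K|$.

\begin{thm}\label{main}
There is a deterministic algorithm that, given a prime $p$ and
$n\ge2$, runs in time polynomial in $n$ and $p$ and outputs
\begin{itemize}
\item[1)] a field $\mathbb F_{p^e}$ with $e\le n^2(\log n)^{O(1)}$;
\item[2)] a circuit of size $O(n)$ and depth $O(\log n)$ that
computes a superregular matrix of order $n$ over this field.
\end{itemize}
The implied constants are absolute.
\end{thm}
\begin{IEEEproof}
Let $b_1=b(n)$ and $b_0=b(b_1)$. Then $b_0=O((\log\log n)^{76})$. So
for all $n$ above an absolute constant,
$$b_0\le b_1\le n\qquad\text{and}\qquad4^{b_0}\le n.$$
The finitely many smaller $n$ are handled by Lemma \ref{base} alone.
For the others we proceed as follows.

\vspace{0.08in}\noindent\textbf{Algorithm 2:}

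\noindent 1. ~Construct the smallest extension $K_0$ of $\mathbb F_p$
with at least $200n^2$ elements. Find $\omega\in K_0^*$ of order
greater than $16n$.

\noindent 2. ~Use Lemma \ref{base} to obtain a superregular matrix
$A_0$ of order $b_0$ over $K_0$.

\noindent 3. ~Apply Theorem \ref{step} with $B=A_0$ and target order
$b_1$. Substitute for $t$ an element $\alpha_1$ of degree
$153b_0^2b_1^2+1$ over $K_0$. This gives a matrix $A_1$ over
$K_1=K_0(\alpha_1)$.

\noindent 4. ~Apply Theorem \ref{step} with $B=A_1$ and target order
$n$. Substitute for $t$ an element $\alpha_2$ of degree
$153b_1^2n^2+1$ over $K_1$. This gives a matrix $A_2$ over
$K_2=K_1(\alpha_2)$.

\noindent 5. ~Output $K_2$ and the circuit for $A_2$.
\vspace{0.08in}

At most $\sum_{j\le16n}j\le136n^2$ elements of $K_0^*$ have order at
most $16n$. So Line 1 succeeds after testing $O(n^2)$ elements. Line
2 is valid because $|K_0|\ge4^{b_0}$, and it takes
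$2^{O(b_0)}=n^{O(1)}$ operations.

In Line 3, every minor is a nonzero polynomial over $K_0$ of degree
at most $153b_0^2b_1^2$. It cannot vanish at $\alpha_1$, so $A_1$ is
superregular. The same argument applies to $A_2$ in Line 4.

The circuit for $A_0$ has size $O(b_0)$ and depth
$O(b_0)=O(\log n)$. Each of the two applications of Theorem
\ref{step} multiplies the number of gates per coordinate by a
constant. Each also multiplies the depth by $4$ and adds $O(\log n)$.
Hence the final circuit has size $O(n)$ and depth $O(\log n)$.
Finally,
$$[K_2:\mathbb F_p]=O(\log n\cdot b_0^2b_1^2\cdot b_1^2n^2)
=n^2(\log n)^{O(1)}.$$
So the fields can be constructed, and arithmetic in them carried out,
in polynomial time.
\end{IEEEproof}

\begin{cor}\label{mds}
For all $1\le k<n$, a systematic $[n,k]$ MDS code over the field of
Theorem \ref{main} can be constructed in time polynomial in $n$ and
$p$, together with an encoding circuit of size $O(n)$ and depth
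$O(\log n)$.
\end{cor}
\begin{IEEEproof}
Let $A$ be the matrix of Theorem \ref{main}, and let
$A'=A[[n-k],[k]]$. Encode $x$ as $(x,A'x)$. The code is MDS because
$A'$ is superregular \cite[Ch.~11, Theorem 8]{MS77}.
\end{IEEEproof}

When $k/n$ is bounded away from $0$ and $1$, there are $\Omega(n)$
distinct parity symbols, each depending on $\Omega(n)$ inputs. So
neither bound in Corollary \ref{mds} can be improved by more than a
constant factor.

One more scaling gives a matrix that preserves the rank of arbitrary
subspaces, and not only of coordinate subspaces. Randomized maps of
linear cost with such a property were used by Cheung, Kwok and Lau
\cite{CKL13} to compute matrix rank.

\begin{cor}\label{mrd}
Let $K$ be the field of Theorem \ref{main}. In time polynomial in $n$
and $p$, one can construct an extension $K'$ of $K$ of degree
$2n^2+1$, and a circuit of size $O(n)$ and depth $O(\log n)$ for a
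matrix $\Phi$ of order $n$ over $K'$, such that
$$\det(U\Phi V)\ne0$$
for all $k\in[n]$ and all $U\in K^{k\times n}$ and
$V\in K^{n\times k}$ of rank $k$. In particular, the first $k$
columns of $\Phi$ generate an $[n,k]$ MRD code over $K'$, with rank
taken over any subfield of $K$.
\end{cor}
\begin{IEEEproof}
Let $A$ be the matrix of Theorem \ref{main}. By Lemma \ref{twoside},
$\det(UT_nAT_nV)$ is a nonzero polynomial over $K$, and its degree is
at most $2n^2$. Obtain $\Phi$ from $T_nAT_n$ by substituting an
element of degree $2n^2+1$ over $K$ for $t$.

Let $F$ be a subfield of $K$. Suppose that the entries of a codeword
$\Phi[\cdot,[k]]x$ span a space of dimension at most $n-k$ over $F$.
Then some $U\in F^{k\times n}$ of rank $k$ annihilates this codeword.
Taking $V=\Id[\cdot,[k]]$ gives $U\Phi Vx=0$, and hence $x=0$. So the
minimum rank distance is at least $n-k+1$, which is the largest
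possible value \cite{Gab85}.
\end{IEEEproof}

\begin{rem}
Theorem \ref{main} also holds over $\mathbb Q$, with coefficients of
polynomial bit length. Take $\omega=2$, and use the integers in
$[4^{b_0}]$ in Lemma \ref{base}. In Lines 3 and 4, clear the
denominators of the matrix, and let $\Lambda$ be the largest sum of
the absolute values of the coefficients of an entry. The minors are
then nonzero integer polynomials with coefficients of absolute value
at most $n!\,\Lambda^n$. None of them vanishes at
$t=n!\,\Lambda^n+1$.
\end{rem}

\section{Conclusions}

We have shown that superregular matrices with circuits of linear size
and logarithmic depth can be constructed deterministically in
polynomial time. The same is therefore true of MDS codes of every
rate, and of MRD codes. Table 1 compares the result with the earlier
constructions discussed in Section I.

\begin{center}
\footnotesize
\setlength{\tabcolsep}{3pt}
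\begin{tabular}{|l|c|c|c|}
\hline
Construction & Gates & $\log q$ & Time\\
\hline
Reed--Solomon & $n(\log n)^{1+o(1)}$ & $O(\log n)$ & polynomial\\
Random \cite{DL24} & $O(n)$ & $O(n)$ & randomized\\
Greedy, via \cite{Jaggi05} & $O(n)$ & $O(n)$ & $2^{O(n)}$\\
Isolation, via \cite{FGT16} & $O(n)$ & quasi-poly. & quasi-poly.\\
Corollary \ref{mds} & $O(n)$ & $n^2(\log n)^{O(1)}$ & polynomial\\
\hline
\end{tabular}

\vspace{0.15cm}
Table 1. ~Linear MDS codes of length $n$ and constant rate over
$\mathbb F_q$, in fixed characteristic.
\end{center}

Three questions are left open. The first is whether a deterministic
polynomial-time construction can reach $\log q=O(n)$, as the random
one does. The second is whether it can reach the inverse-Ackermann
depth that random coefficients allow when the fan-in is unbounded
\cite{DL24}. The third is whether suitable coefficients can be found
in polynomial time for every superconcentrator, since our argument
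depends on the particular network in Algorithm 1.

\end{document}
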